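\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cW{\mathcal{W}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand{\E}{{\bf E}}
\newcommand{\Q}{{\bf Q}}
\renewcommand{\P}{{\bf P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ddiv}{div\,div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\keywords{convex order; critical dimension; entropic repulsion;
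majorization; martingale coupling; persistence probability}
\subjclass[2010]{60D05; 60E15; 60F10; 60G55; 60G60}

\begin{document}

\title[Sina\u{\i} excursions in higher dimensions]
{Sina\u{\i} excursions in higher dimensions:
An exact persistence exponent for the convex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A walk is a Sina\u{\i} excursion when the times of its up steps dominate
the times of its down steps in the convex order. We study this
persistence problem when time is $d$-dimensional. Two samples of $n$
uniform points in $[0,1]^d$, conditioned to have the same sum, are in
convex order with probability $\exp(-\Theta(\log^d n))$ if $d=2,3$, and
$\exp(-\Theta(n^{1-4/d}))$ if $d\ge5$. In the critical dimension $d=4$
we find the exact exponent: the probability is
$\exp(-(c_*+o(1))\log^5n)$, where $c_*=\sqrt3/(360\pi^2)$. The main
tool is a matrix-valued martingale, indexed by scale. It also gives the
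leading constant for the empirical process over semiconvex functions in
dimension four.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

\subsection{Persistence probabilities}

A persistence problem asks how likely a random process is to keep its
sign. When time is one-dimensional, the answer is often a power of the
horizon $n$, because each of the $\log n$ time scales costs a constant
factor. For random walks, this can be read off from the formula of
Sparre~Andersen \cite{SA54}. See \cite{AS15} for a survey.

Much less is known when time has several dimensions. Li and Shao
\cite{LS04} showed that the Brownian sheet stays above $-1$ on
$[0,n]^2$ with probability $\exp(-\Theta(\log^2n))$. Molchan
\cite{Mol22} proved that there is a limiting constant in the exponent,
without identifying its value. Christo and Michelen \cite{CM26} recently
found the same order of decay for the probability that two random
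permutations are comparable in the Bruhat order.

In this work, we treat the multidimensional form of Sina\u{\i}'s problem.
We find the order of the exponent in every dimension $d\ge2$, and its
exact value in the critical dimension.

\subsection{Sina\u{\i} excursions on the line}

Let $(S_k)$ be a simple symmetric random walk, with areas
$A_k=S_1+\cdots+S_k$. Sina\u{\i} \cite{Sin92} showed that
$A_1,\ldots,A_n\ge0$ with probability of order $n^{-1/4}$. Denisov and
Wachtel \cite{DW15} obtained exact asymptotics for a wide class of walks.

If also $S_n=A_n=0$, the walk is a {\it Sina\u{\i} excursion}. These
paths appear in the wetting model of Caravenna and Deuschel \cite{CD08}.
Given $S_n=A_n=0$, their probability has order $n^{-1/2}$, by Aurzada,
Dereich and Lifshits \cite{ADL14}. Donderwinkel and Kolesnik \cite{DK24}
found the constant, and pointed out that Sina\u{\i} excursions can be
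described by majorization.

That remark is our starting point. Encode the steps by the signed measure
$\eta=\sum_{t<n}(S_{t+1}-S_t)\delta_t$, and write $\eta(f)=\int f\,d\eta$.
Then $A_k=\eta((k-\cdot)_+)$. Hence the walk is a Sina\u{\i} excursion if
and only if
\begin{equation}\label{E_cx}
\eta(f)\ge0\quad\text{for all convex $f$.}
\end{equation}
This condition makes no use of the ordering of time.

\subsection{Sina\u{\i} excursions in the cube}

Let $\Omega=[0,1]^d$. Consider {\it down points} $X_1,\ldots,X_n$ and
{\it up points} $Y_1,\ldots,Y_n$ in $\Omega$. We call
$\eta=\sum_i(\delta_{Y_i}-\delta_{X_i})$ a {\it Sina\u{\i} excursion} if
\eqref{E_cx} holds. In other words, the two empirical measures are in
{\it convex order}. Equivalently \cite{Str65}, they have a martingale
coupling: $X_i=\sum_jP_{ij}Y_j$ for some doubly stochastic matrix $P$.
That sampling tends to destroy this order is a well-known obstacle in
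martingale optimal transport \cite{ACJ20}.

Take the $2n$ points to be independent and uniform, and put
\[
p_n=\P\Big(\text{$\eta$ is a Sina\u{\i} excursion}\ \Big|\
\sum_iX_i=\sum_iY_i\Big).
\]
The conditional law is the uniform law on the corresponding section of
$\Omega^{2n}$. We are not aware of earlier estimates for $p_n$ when
$d\ge2$. Our main result is the following.

\begin{theorem}\label{T_main}
If $d=4$ then, as $n\to\infty$,
\[
\frac{-\log p_n}{\log^5n}\to c_*=\frac{\sqrt3}{360\pi^2}.
\]
If $d=2,3$ then $-\log p_n=\Theta(\log^dn)$. If $d\ge5$ then
$-\log p_n=\Theta(n^{1-4/d})$.
\end{theorem}

We do not prove that a limiting constant exists when $d\ne4$.

On the line, \eqref{E_cx} need only be checked for the functions
$(k-\cdot)_+$, and there is a renewal structure. Both features are lost
when $d\ge2$, and we must deal with all convex functions at once.

\subsection{The critical dimension}

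Let $\eta^+$ and $\eta^-$ be independent Poisson processes of intensity
$m$ on $\Omega$, and put
\[
\xi_m=\frac{\eta^+-\eta^-}{\sqrt{2m}},
\qquad
\sigma_m=\sqrt{\frac{\log m}{6\pi^2}}.
\]
For symmetric matrices, we write $A:H=\tr(AH)$, and $A\succeq H$ if $A-H$
is positive semidefinite. The Hessian of $f$ is $D^2f$.

The next result says, informally, that by slightly roughening a convex
function $f$ in dimension four, one can change $\xi_m(f)$ by
$\sigma_m\int(\det D^2f)^{1/4}$, and by no more.

\begin{theorem}\label{T_local}
Let $B\subset(0,1)^4$ be an open box, and let $M$ be a smooth field of
positive definite matrices on its closure.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $(\det M)^{1/4}>1/4$ on the closure of $B$, and let
$0\le\chi\in C_c^\infty(B)$. Then, as $m\to\infty$,
\[
\sup_f\Big(-\frac{\xi_m(\chi f)}{\sigma_m}-\int\chi\,M:D^2f\Big)\to0
\]
in probability, where $f$ ranges over smooth convex functions
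$B\to[-1,1]$.
\item For every $\eps>0$,
\[
\liminf_{m\to\infty}\frac1{\sigma_m}\E\sup_\phi\xi_m(\phi)
\ge\int_B(\det M)^{1/4},
\]
where $\phi\in C_c^\infty(B)$ is subject to $|\phi|\le\eps$ and
$M+D^2\phi\succeq0$.
\end{enumerate}
\end{theorem}

The two parts match, since the minimum of $A:H$ over positive definite
$A$ with $(\det A)^{1/4}=1/4$ is $(\det H)^{1/4}$.

The special role of dimension four comes from Bronshtein's entropy bound
\cite{Bro76}, and is familiar in convex regression \cite{KGGS24}. A
critical factor of order $\sqrt{\log m}$ also appears in the recent
preprint \cite{RB26}.

The closest relative of Theorem \ref{T_local} is the planar matching
problem. Building a test function one scale at a time goes back to Ajtai,
Koml\'os and Tusn\'ady \cite{AKT84}. Leading constants were found by
Ambrosio, Stra and Trevisan \cite{AST19} for quadratic cost, and recently
by Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT26} for all finite
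powers; see also \cite{COPW26} for min-max matching. As in \cite{AGGT26},
we use a controlled martingale in which the logarithm of the scale plays
the role of time. Ours takes values in matrices, and must remain positive
definite at every point. Affine invariance is what makes the constant
explicit.

\subsection{Transferring asymptotics}\label{S_transfer}

Let us explain, heuristically, how Theorem \ref{T_main} arises. The
notation introduced here is used in the proofs.

For $k\in\Z^d$, put $|k|=\sum_i|k_i|$. Near each vertex, the cube splits
into boxes in which $x_i$ has order $e^{-k_i}$. Such a box holds about
$m=ne^{-|k|}$ points. Tested against bounded convex functions, its noise
has size
\[
w(m)=\begin{cases}
1,& d\le3,\\
\sqrt{\log 3m},& d=4,\\
m^{1/2-2/d},& d\ge5.
\end{cases}
\]
A drift that overcomes this noise costs a factor $\exp(-\Theta(w(m)^2))$.
Summing $w(ne^{-|k|})^2$ over $|k|\le\log n$ gives the three orders in
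Theorem \ref{T_main}.

For $d=4$, the best drift is a slowly varying multiple of the convex
function
\[
h(x)=(x_1\cdots x_d)^{-1/2}.
\]
Note that $x_ix_j\partial_i\partial_jh=(H_0)_{ij}h$, where $H_0$ has
diagonal entries $3/4$ and other entries $1/4$. When $d=4$, this gives
\begin{equation}\label{E_nu}
(\det D^2h)^{1/4}=\nu h^2,
\qquad \nu=(\det H_0)^{1/4}=3^{1/4}/2.
\end{equation}
Multiplying $h$ by $a$ thus gains $a\nu\sigma_m-a^2/2$ per box, which is
largest at $a=\nu\sigma_m$. Let
$\Sigma=\{t\in(0,\infty)^d:\sum_it_i<1\}$ and
$s(t)=((1-\sum_it_i)/(6\pi^2))^{1/2}$. Summing over the boxes at all $16$
vertices leads to
\begin{equation}\label{E_cstar}
8\nu^2\int_\Sigma s^2
=8\cdot\frac{\sqrt3}4\cdot\frac1{6\pi^2\cdot5!}=c_*.
\end{equation}

\subsection{Outline}

Section \ref{S_entropy} replaces $\xi_m$ by a smooth Gaussian field. The
martingale is constructed in Section \ref{S_mart}, and Theorem
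\ref{T_local} is proved in Section \ref{S_local}. Sections \ref{S_upper}
and \ref{S_lower} prove the upper and lower bounds on $p_n$ in Theorem
\ref{T_main}. Section \ref{S_app} gives an application to empirical
processes.

Positive constants $c,C$ may change from line to line, and may depend on
$d$ and on any functions that have been fixed. We put
$\N=\{1,2,\ldots\}$ and $e^kx=(e^{k_i}x_i)_i$.

\section{Bronshtein's bound}\label{S_entropy}

Let $\cF$ be the set of $1$-Lipschitz functions $\phi:\Omega\to[-1,1]$
for which $\phi+|x|^2/2$ is convex. Let $\cF_0$ consist of those that are
smooth functions on the torus $\T^d=\R^d/\Z^d$. For a signed measure $Z$,
put
\[
\|Z\|=\sup_{\phi\in\cF}|Z(\phi)|,
\qquad
\|Z\|_0=\sup_{\phi\in\cF_0}|Z(\phi)|.
\]
If $B\subset\Omega$ is an open box, $0\le\chi\in C_c^\infty(B)$ and
$f:B\to[-1,1]$ is smooth and convex, then $\sup|\nabla f|$ and
$\int|D^2f|$ are bounded on the support of $\chi$, uniformly in $f$. In
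particular,
\begin{equation}\label{E_cut}
\chi f\in C\cF_0.
\end{equation}

By Bronshtein \cite{Bro76}, $\cF$ is covered by $\exp(C\eps^{-d/2})$ balls
of radius $\eps$ in the uniform norm. Dudley's entropy bound
\cite[Chapter 13]{BLM13}, applied to an $\eps$-net, gives the following.

\begin{lemma}\label{L_dudley}
Let $Z$ be a random signed measure on $\Omega$ such that
$\E e^{Z(\phi)}\le\exp(a^2\|\phi\|_\infty^2)$ for all continuous $\phi$.
Then, for $0<\eps\le1/2$,
\[
\E\|Z\|\le Ca\int_\eps^1t^{-d/4}\,dt+\eps\,\E|Z|(\Omega).
\]
\end{lemma}

We will mostly apply this conditionally, to sums with independent random
signs. For instance, given the positions of its $N$ points, $\xi_m$
satisfies the hypothesis with $a=\sqrt{N/m}$. Taking $\eps=m^{-2/d}/2$,
we find that, for $m\ge1$,
\begin{equation}\label{E_crude}
\E\|\xi_m\|\le
\begin{cases}Cw(m),&d\ne4,\\ C\log3m,&d=4.\end{cases}
\end{equation}

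Until the end of Section \ref{S_local}, we take $d=4$ and $m$ large. Put
$\ell=\log m$, and let $J$ be the largest integer such that
$\mu=m16^{-J}\ge\exp(\ell^{1/4})$. Thus $J\sim\ell/(4\log2)$.

Fix a smooth radial function $\Phi$ on $\R^4$, equal to $1$ for
$|\omega|\le1$ and to $0$ for $|\omega|\ge2$, such that
$\Psi(\omega)=(\Phi(\omega)^2-\Phi(2\omega)^2)^{1/2}$ is smooth. (Take the
cosine of a smooth function that increases from $0$ to $\pi/2$.) Let $S$
be the Fourier multiplier with symbol $\Phi(2^{-J}\omega)$. It is
convolution with a Schwartz kernel at scale $\delta=2^{-J}$, and on $\R^4$
it preserves affine functions.

\begin{lemma}\label{L_gauss}
There is a coupling of $\xi_m$ with a white noise $W$ on $\T^4$ such that
$\E\|\xi_m-SW\|_0\le C\ell^{1/3}$.
\end{lemma}

\begin{proof}
Let $\Pi$ denote averaging over the cubes $q$ of a grid of mesh
$\delta/J$. Then $\xi_m(\phi)-W(S\phi)$ is equal to
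\[
\xi_m(\phi-S\phi)+(\xi_m-W)((1-\Pi)S\phi)+(\xi_m-W)(\Pi S\phi).
\]
We use Lemma \ref{L_dudley} with $\eps=m^{-2}$. All of the measures
involved have expected total variation $O(m)$, so the lemma gives the
bound $Ca\ell+o(1)$.

Since $\|(1-\Pi)S\phi\|_\infty\le C\|\phi\|_\infty/J$, the second term
contributes $O(1)$, on treating $\xi_m$ and $W$ separately.

For the third term, couple $\xi_m(q)$ and $W(q)$ by their quantiles,
independently over $q$. The differences $e_q$ are independent and
symmetric. By the $L^1$ Berry--Esseen theorem \cite{Ess58},
$\E|e_q|\le C|q|^{1/2}(m|q|)^{-1/2}$. Also, $\E e_q^4\le C|q|^2$. Hence
$\E e_q^2\le C|q|(m|q|)^{-1/3}$, by H\"older's inequality. Given the
$|e_q|$, we may take $a=C(\sum_q e_q^2)^{1/2}$. As $m|q|=\mu/J^4$, this
term contributes $o(1)$.

For the first term, fix $\phi\in\cF_0$. Let $Q$ be a cube of the grid of
mesh $\delta$, with centre $z$, and let $l$ be the tangent plane of $\phi$
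at $z$. The function $\phi-l+|x-z|^2/2$ is convex and non-negative on
$\R^4$. Its values at the eight points $z\pm re_i$ sum to
\[
\Delta(z,r)=\sum_i\big(\phi(z+re_i)+\phi(z-re_i)-2\phi(z)+r^2\big).
\]
Therefore $|\phi-l|\le\Delta(z,r)+r^2$ on their convex hull. Put
\[
u_Q=\sum_{k\ge1}k^{-4}\big(\Delta(z,k\delta)+k^2\delta^2\big).
\]
Then $u_Q\ge\delta^2$ and $|\phi-l|\le Cu_Q(1+|x-z|/\delta)^4$. When we
sum over $Q$, the values of $\phi$ cancel by periodicity, so
$\sum_Qu_Q\le C\delta^{-2}$.

Rescale $Q$ to the unit cube. Then $S(\phi-l)$ has $C^2$ norm $O(u_Q)$.
Moreover, $\phi-l$ is $O(u_Q)$ on a larger cube, with Hessian at least
$-u_QI$. It follows that $\phi-S\phi$ becomes an element of $Cu_Q\cF$.
Under the same rescaling, $\delta^{-2}\xi_m|_Q$ becomes a copy of
$\xi_\mu$. Call $Q$ {\it good} if this copy has norm $\|\cdot\|$ at most
$\ell^{1/3}$. The good cubes contribute at most
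$C\ell^{1/3}\delta^2\sum_Qu_Q\le C\ell^{1/3}$.

Given that $Q$ has $N\le4\mu$ points, the norm has mean
$O(\log\mu)=O(\ell^{1/4})$, and changing one point changes it by at most
$2/\sqrt\mu$. By the bounded differences inequality, $Q$ is bad with
probability at most $\exp(-c\ell^{2/3})$. Being bad is unaffected by
reversing all signs in $Q$. Conditioning on each $\xi_m|_Q$ up to sign, we
may thus apply Lemma \ref{L_dudley} to the sum over bad cubes, with
$a^2=C\sum_{Q\text{ bad}}|\xi_m|(Q)^2$. By the Cauchy--Schwarz inequality,
$\E a^2\le C\mu\exp(-c\ell^{2/3})$, so the bad cubes contribute $o(1)$.
\end{proof}

\section{A martingale of matrices}\label{S_mart}

We expand $SW$ in a band-limited frame, as in \cite{FJ85}. For $j\ge1$ and
$z\in\Lambda_j=(2^{-j}\Z/\Z)^4$, put
\[
\psi_{j,z}(x)=4^{-j}\sum_{\omega\in2\pi\Z^4}
\Psi(2^{-j}\omega)e^{i\omega\cdot(x-z)}.
\]
Two frequencies in this sum differ by less than $2\pi2^j$, so the
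corresponding exponentials are orthogonal on $\Lambda_j$. Comparing
covariances, we may therefore assume that
\begin{equation}\label{E_frame}
SW=g_0+\sum_{j=1}^J\sum_{z\in\Lambda_j}g_{j,z}\psi_{j,z},
\end{equation}
with independent standard Gaussian coefficients.

Let $\langle\cdot\rangle$ denote the average over the unit sphere in
$\R^4$. If $F$ is homogeneous of degree $-4$, then
\begin{equation}\label{E_beta}
\frac1{(2\pi)^4}\int F\Psi^2=\beta\langle F\rangle,
\qquad\beta=\frac{\log2}{8\pi^2},
\end{equation}
since the sphere has area $2\pi^2$, and $\int\Psi^2\,dr/r=\log2$ along a
ray. Note that
\begin{equation}\label{E_sigma}
\sigma_m^2\sim\tfrac{16}3\beta J.
\end{equation}

We will use two matrix-valued symbols $a(M,\omega)$, defined for positive
definite $M$, and even and homogeneous of degree $-2$ in $\omega$:
\begin{align}
a(M,\omega)&=\frac{M}{3\,\omega^TM\omega}
-\frac{4M\omega\omega^TM}{3(\omega^TM\omega)^2},\label{E_dual}\\
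a(M,\omega)&=-\omega\omega^Tb(M,\omega),\qquad
b(M,\omega)=\frac{(\det M)^{-1/4}}{(\omega^TM^{-1}\omega)^2}.
\label{E_primal}
\end{align}
In this section, $a$ is either one. We write $a(M,D)$ for the
corresponding Fourier multiplier, and put $U=M^{-1/2}aM^{-1/2}$.

Let $\kappa=J^\tau$, for a small constant $\tau>0$. We write $R$ for any
quantity bounded by a constant times an absolute power of $\kappa$. Only
finitely many powers occur, and we choose $\tau$ so that each $R$ is at
most $J^{1/20}$ for large $J$. Put
\[
\cK_r=\{M:r^{-1}\kappa^{-4}I\preceq M\preceq r\kappa I\}.
\]
Let $\theta$ be an $R$-Lipschitz function from the symmetric matrices to
$[0,1]$, equal to $1$ on $\cK_1$ and to $0$ outside $\cK_2$. Put
$\tilde g_{j,z}=g_{j,z}{\bf1}\{|g_{j,z}|\le\kappa\}$.

Let $j_0=\lceil\log_2J\rceil$, and let $M_{j_0}$ be a fixed smooth
positive definite field on $\T^4$. Given deterministic $\gamma_j\ge0$,
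bounded uniformly in $J$, define, for $j_0<j\le J$,
\begin{equation}\label{E_rec}
M_j=M_{j-1}+\frac{\gamma_j}{\sqrt{\beta J}}\sum_{z\in\Lambda_j}
\tilde g_{j,z}\,\theta(M_{j-1}(z))\,a(M_{j-1}(z),D)\psi_{j,z}.
\end{equation}

\begin{lemma}\label{L_mart}
For large $J$, the following hold uniformly in $x$ and $j$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Always, $|M_j(x)-M_{j-1}(x)|\le RJ^{-1/2}$ and $M_j(x)\in\cK_4$.
\item Let $F$ be one of $\log\tr$, $\log\det$, $\det^{1/2}$ and
$\det^{1/4}$, and put $M=M_{j-1}(x)$. Then $F(M_j(x))-F(M)$ is
$O(RJ^{-1/2})$. Given the coefficients at levels below $j$, its mean and
variance are
\[
\frac{\gamma_j^2\theta(M)^2}{2J}\langle D^2F(M)[a,a]\rangle
\quad\text{and}\quad
\frac{\gamma_j^2\theta(M)^2}{J}\langle(DF(M)[a])^2\rangle,
\]
up to errors $O(RJ^{-3/2})$.
\item Fix $K$. Except with probability $\exp(-c\log^2J)$, the sequence
$M_j(x)$ remains in $\cK_1$ up to the first time, if any, at which
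$\langle\tr U^2\rangle>K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Poisson summation, $\theta(M)a(M,D)\psi_{j,z}(x)$ is the periodization
of $k_M(2^j(x-z))$, where $k_M$ is the inverse Fourier transform of
$\theta(M)a(M,\cdot)\Psi$. On $\cK_2$ and the support of $\Psi$, each
derivative of $a$ is bounded by a power of $\kappa$. Hence
\begin{equation}\label{E_kernel}
|k_M(y)|+|\nabla k_M(y)|+\frac{|k_M(y)-k_{M'}(y)|}{|M-M'|}
\le R(1+|y|)^{-7}.
\end{equation}
This gives the first claim in (a). Summing over levels, and using
$2^{j_0}\ge J$, it also shows that $M_j$ is $R2^jJ^{-1/2}$-Lipschitz.

Suppose that $M_{j-1}(x)\notin\cK_3$. This matrix is then at distance at
least $\kappa^{-4}/6$ from $\cK_2$. By the Lipschitz bound,
$\theta(M_{j-1}(z))=0$ whenever $2^j|x-z|\le J^{1/2}/R$. By
\eqref{E_kernel}, the remaining terms in \eqref{E_rec} sum to at most
$RJ^{-2}$. Thus $M_j(x)$ is never further than $RJ^{-1/2}+RJ^{-1}$ from
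$\cK_3$, which proves (a).

Let $\Gamma$ be a linear functional on matrices, of norm at most $1$. By
orthogonality on $\Lambda_j$, and then by \eqref{E_beta},
\begin{align*}
\sum_{z\in\Lambda_j}\Gamma\big(a(M,D)\psi_{j,z}(x)\big)^2
&=16^{-j}\sum_\omega\big(\Gamma(a)^2\Psi^2\big)(2^{-j}\omega)\\
&=\beta\langle\Gamma(a)^2\rangle+O(R2^{-j}).
\end{align*}
Replacing $M_{j-1}(z)$ by $M=M_{j-1}(x)$ changes the kernel at
$y=2^j(x-z)$ by at most $RJ^{-1/2}(1+|y|)^{-6}$. Also,
$\E\tilde g_{j,z}^2=1-O(1/J)$. Therefore $\Gamma(M_j(x)-M)$ has
conditional mean $0$ and conditional variance
\[
\gamma_j^2\theta(M)^2\langle\Gamma(a)^2\rangle/J+O(RJ^{-3/2}).
\]
The first three derivatives of $F$ are at most $R$ on the convex set
$\cK_4$, so (b) follows by Taylor's formula.

For (c), we recall Freedman's inequality \cite{Fre75}. If a martingale has
increments at most $u$ in absolute value, and total conditional variance
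at most $v$, then it ever moves by $t$ with probability at most
$2\exp(-t^2/(2v+2ut))$. For $F=\log\tr$ and $F=\log\det$, both
$(DF[a])^2$ and $|D^2F[a,a]|$ are at most $4\tr U^2$. So, up to the time
in question, the total drift and variance of $F(M_j(x))$ are $O(1)$.
Except with probability $\exp(-c\log^2J)$, neither function moves by more
than $\frac12\log\kappa$. In that case, all eigenvalues of $M_j(x)$ lie
in $[c\kappa^{-2},C\kappa^{1/2}]$.
\end{proof}

\section{Convex functions in dimension four}\label{S_local}

In this section, we prove Theorem \ref{T_local}, using one symbol for each
part. We need the identities
\begin{align}
D^2({\det}^p)(M)[a,a]&=(\det M)^p\big(p^2(\tr U)^2-p\tr U^2\big),
\label{E_det}\\
\langle(\omega^TM\omega)^{-2}\rangle&=(\det M)^{-1/2}.\label{E_ell}
\end{align}
The second is the formula for the volume of an ellipsoid, in polar
coordinates. We put $\ddiv A=\sum_{i,j}\partial_i\partial_jA_{ij}$.

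\begin{lemma}\label{L_dual}
Let $A$ be a smooth positive definite field on $\T^4$, with
$(\det A)^{1/4}>1/4$. There are random smooth fields $A^*\succeq0$ such
that
\[
\|\xi_m/\sigma_m-\ddiv(A^*-A)\|_0\to0
\]
in probability, and $|\int(A^*-A):G|\le CJ^{-1}\int|\nabla G|$ for every
smooth matrix field $G$ on $\T^4$.
\end{lemma}

\begin{proof}
Run \eqref{E_rec} with the symbol \eqref{E_dual}, $M_{j_0}=A$ and
$\gamma_j=\sqrt{\beta J}/\sigma_m$. Put $A^*=M_J$, which is positive
definite by Lemma \ref{L_mart}(a). The increment $M_j-M_{j-1}$ is bounded
by $1$, and its frequencies have order $2^j$. Each of its entries is
therefore the divergence of a field bounded by $C2^{-j}$. Summing over
$j>j_0$ proves the second claim.

For this symbol, $U=(I-4ee^T)/(3\,\omega^TM\omega)$ for a unit vector $e$.
Hence $\tr U=0$ and, by \eqref{E_ell},
$\langle\tr U^2\rangle=\frac43(\det M)^{-1/2}$. By Lemma \ref{L_mart}(b)
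and \eqref{E_det}, the increments of $(\det M_j(x))^{1/2}$ have
conditional mean
\[
-\frac{\gamma_j^2\theta^2}{3J}+O(RJ^{-3/2}),
\]
and conditional variance $O(RJ^{-3/2})$. By \eqref{E_sigma},
$\gamma_j^2/3\to1/16$. So, by Freedman's inequality, except with
probability $\exp(-J^{1/8})$,
\[
(\det M_j(x))^{1/2}\ge(\det A(x))^{1/2}-\tfrac1{16}-o(1)\ge c
\]
for all $j$. On this event $\langle\tr U^2\rangle$ stays bounded. Lemma
\ref{L_mart}(c) then gives
\begin{equation}\label{E_rare}
\P(M_j(x)\notin\cK_1)\le\exp(-c\log^2J).
\end{equation}

Since $\omega^Ta\omega=-1$, we have $\ddiv a(M,D)\psi_{j,z}=\psi_{j,z}$.
By \eqref{E_frame},
\[
SW-\sigma_m\ddiv(A^*-A)=g_0+\sum_{j\le j_0}\sum_zg_{j,z}\psi_{j,z}+Z,
\]
where
\[
Z=\sum_{j>j_0}\sum_z\sgn(g_{j,z})r_{j,z}\psi_{j,z},
\qquad
r_{j,z}=|g_{j,z}|-|\tilde g_{j,z}|\theta(M_{j-1}(z)).
\]
For $\phi\in\cF_0$, we have $\int|\Delta\phi|\le8$. Also,
$\sum_z|\Delta^{-1}\psi_{j,z}|\le C$ pointwise, so that
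$\sum_z|\int\psi_{j,z}\phi|\le C$. There are $O(J^4)$ coefficients at
levels $j\le j_0$, and their expected maximum is $O(\sqrt{\log J})$.
These levels thus have expected norm $O(\log^{3/2}J)$.

To bound $Z$, reveal all the $|g_{j,z}|$ at the outset, and the signs
level by level. Then $r_{j,z}$ is known before the signs at level $j$. Let
$Z'$ be the sum $Z$, stopped before the level at which
$\sum_{j,z}16^{-j}r_{j,z}^2$ would exceed $J^{-2}$. By \eqref{E_rare},
$\E r_{j,z}^2\le J^{-10}$, and so $\P(Z\ne Z')\le J^{-7}$. Since
$\int|\psi_{j,z}|\le C4^{-j}$, Azuma's bound shows that Lemma
\ref{L_dudley} applies to $Z'$ with $a=C/J$. Taking $\eps=m^{-2}$ gives
$\E\|Z'\|=O(1)$. We conclude by Lemma \ref{L_gauss}, as
$\ell^{1/3}=o(\sigma_m)$.
\end{proof}

\begin{lemma}\label{L_primal}
Let $H$ be a smooth positive definite field on $\T^4$, let
$\chi:\T^4\to[0,1]$ be smooth, and let $0<\eps<1$. There are random smooth
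functions $\phi$ on $\T^4$ such that $H+D^2\phi\succeq0$,
$\|\phi\|_{C^1}\le1/J$ and
\[
\E\xi_m(\chi\phi)\ge\sigma_m\Big((1-\eps)\int\chi(\det H)^{1/4}-o(1)\Big).
\]
\end{lemma}

\begin{proof}
Run \eqref{E_rec} with the symbol \eqref{E_primal} and $M_{j_0}=H$. Take
$\gamma_j^2=\frac{16}3(1-j/J)^{-1}$ for $j\le(1-\eps)J$, and $\gamma_j=0$
afterwards. Put
\[
\phi=\sum_{j>j_0}\frac{\gamma_j}{\sqrt{\beta J}}\sum_z
\tilde g_{j,z}\,\theta(M_{j-1}(z))\,b(M_{j-1}(z),D)\psi_{j,z}.
\]
Then $H+D^2\phi=M_J\succeq0$. As in \eqref{E_kernel}, level $j$
contributes at most $R2^{-j}J^{-1/2}$ to $\|\phi\|_{C^1}$, and these
bounds sum to less than $1/J$.

By \eqref{E_ell}, this symbol satisfies
\[
\langle(\tr U)^2\rangle=\langle\tr U^2\rangle=1,
\qquad\langle b\rangle=(\det M)^{1/4}.
\]
Let $y_j=\E(\det M_j(x))^{1/4}$. By Lemma \ref{L_mart}(b) and
\eqref{E_det}, for $j_0<j\le(1-\eps)J$,
\[
y_j\ge\Big(1-\frac1{2(J-j)}\Big)y_{j-1}-RJ^{-3/2}.
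\]
Hence $y_j\ge(1-j/J)^{1/2}(\det H(x))^{1/4}-o(1)$. By Lemma
\ref{L_mart}(a,c), inserting a factor $\theta$ changes this expectation
by $o(1)$. Thus, uniformly over $x$ and these $j$,
\begin{equation}\label{E_rate}
\gamma_j\,\E\big[(\theta\,{\det}^{1/4})(M_{j-1}(x))\big]
\ge\sqrt{16/3}\,(\det H(x))^{1/4}-o(1).
\end{equation}

We now compute $\E\int\chi\phi\,SW$ by \eqref{E_frame}. The term of $\phi$
indexed by $(j,z)$ is $\tilde g_{j,z}$ times a function of the lower
levels. It is therefore uncorrelated with every coefficient other than
$g_{j,z}$. Moreover, by \eqref{E_beta} and the decay of the kernels,
\[
\int\chi\,\psi_{j,z}\,b(M,D)\psi_{j,z}
=16^{-j}\big(\beta\chi(z)(\det M)^{1/4}+O(R2^{-j})\big)
\]
for $M\in\cK_2$. Summing over $j$ and $z$, and using \eqref{E_rate},
\[
\E\int\chi\phi\,SW\ge\sqrt{16\beta J/3}\,
\Big((1-\eps)\int\chi(\det H)^{1/4}-o(1)\Big).
\]
Since $\chi\phi\in C\cF_0$, the result follows by \eqref{E_sigma} and
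Lemma \ref{L_gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_local}]
For (a), choose $\chi'\in C_c^\infty(B)$ with values in $[0,1]$, equal to
$1$ on the support of $\chi$. Since $\det^{1/4}$ is concave, Lemma
\ref{L_dual} applies to $A=\chi'M+(1-\chi')I$. Write
$D^2(\chi f)=\chi D^2f+G$. By the bounds preceding \eqref{E_cut},
$\int|\nabla G|\le C$. Hence, with errors tending to $0$ in probability,
uniformly in $f$,
\[
\frac{\xi_m(\chi f)}{\sigma_m}
=\int\chi(A^*-A):D^2f+o(1)\ge-\int\chi\,M:D^2f+o(1),
\]
because $A^*:D^2f\ge0$.

For (b), take any $\chi\in C_c^\infty(B)$ with values in $[0,1]$, and a
small $\eps'>0$. Apply Lemma \ref{L_primal}, with $\eps'$, to a field $H$
equal to $(1-\eps')M$ on the support of $\chi$. For large $m$, we have
$|\chi\phi|\le\eps$ and $D^2(\chi\phi)\succeq-\chi H-o(1)I\succeq-M$.
Finally, let $\eps'\to0$ and $\chi\uparrow{\bf1}_B$.
\end{proof}

\section{Test functions}\label{S_upper}

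We return to general $d\ge2$, and prove the upper bounds on $p_n$. Let
$Y^*=\sum_{i\le n}X_i-\sum_{i<n}Y_i$, and let $\eta^*$ be obtained from
$\eta$ by moving $Y_n$ to $Y^*$. Then
\begin{equation}\label{E_star}
p_n=\frac{\P(Y^*\in\Omega,\ \text{$\eta^*$ is a Sina\u{\i} excursion})}
{\P(Y^*\in\Omega)}.
\end{equation}
The denominator is the integral of the squared density of $\sum_iX_i$. By
the Cauchy--Schwarz inequality, it is at least $n^{-d}$.

\begin{lemma}\label{L_test}
Let $\cG$ be a family of continuous convex functions on $\Omega$, all
bounded in absolute value by a function $b\le\sqrt n$. Then
\[
\log p_n\le-\E\sup_{f\in\cG}\xi_n(f)
+\frac12\Big(1+\frac{\|b\|_\infty}{\sqrt n}\Big)\|b\|_2^2
+2\|b\|_2+d\log n+2.
\]
\end{lemma}

\begin{proof}
Let $F=\sup_{f\in\cG}(-\eta(f))/\sqrt{2n}$ and $u=b/\sqrt{2n}$. On the
event in the numerator of \eqref{E_star}, we have $F\le2$. Hence
$p_n\le n^de^2\,\E e^{-F}$.

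Deleting a point at $x$ changes $F$ by at most $u(x)$. So, if we reveal
the $2n$ points one at a time, each martingale difference has the form
$g(x)-\int g$. Here $x$ is the new point, $g$ depends on the earlier ones,
and $|g|\le u$. Since
\[
\log\int e^{-g}+\int g\le\int(e^{-g}-1+g)\le\frac12\int u^2(1+u),
\]
we obtain $\log\E e^{-F}\le-\E F+n\int u^2(1+u)$. Finally, making the two
sample sizes Poisson changes $\E F$ by at most
$2\sqrt n\int u\le2\|b\|_2$, and $\xi_n$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_main}, upper bounds on $p_n$]
First, let $d\ge5$. Split $\Omega$ into $N^d$ equal cubes $Q$, where
$N=\lfloor n^{1/d}\rfloor$. Fix a non-zero $\phi\in C_c^\infty((0,1)^d)$
with $|\phi|,|D^2\phi|\le1$, and let $\phi_Q$ be its copy on $Q$. Take the
family
\[
t\Big(|x|^2+N^{-2}\sum_Q\pm\phi_Q\Big),
\]
with $b=(d+1)t$. Comparing second and fourth moments gives
$\E|\xi_n(\phi_Q)|\ge cN^{-d/2}$, so the expected supremum is at least
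$ctN^{d/2-2}$. With $t$ a small multiple of $n^{1/2-2/d}$, Lemma
\ref{L_test} gives $\log p_n\le-cn^{1-4/d}$.

Now let $d\le4$ and $L=\log n$. Fix $\eps>0$ and
$0\le\alpha\in C_c^\infty(\Sigma)$. Consider the convex function
\[
f_0(x)=\pi^{-d/2}\int\alpha(y/L)\prod_i\exp(y_i/2-e^{y_i}x_i)\,dy.
\]
We have $f_0\le n^{1/2-c}$ on $\Omega$. Put $v_i=-\log x_i$, so that
$h^2\,dx=dv$. Substituting $y=v+u$, we find that
\[
f_0=h\int\alpha\Big(\frac{v+u}L\Big)
\prod_i\frac{\exp(u_i/2-e^{u_i})}{\sqrt\pi}\,du.
\]
The product is a probability density with exponential tails. Hence
$\|f_0\|_2^2\le L^d\int\alpha^2$, and the part of this integral outside
$[0,1/2]^d$ is $o(L^d)$. Also, uniformly,
\begin{equation}\label{E_f0}
\frac{f_0}h=\alpha(v/L)+O(1/L),\quad
\frac{x_ix_j\partial_i\partial_jf_0}h=\alpha(v/L)(H_0)_{ij}+O(1/L).
\end{equation}

Let $B=(e^{-1},1)^d$. Call $\phi\in C_c^\infty(B)$ {\it admissible} if
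$|\phi|\le\eps$ and $D^2h+D^2\phi\succeq0$. Let $G(m)$ be the expected
supremum of $\xi_m(\phi)$ over admissible $\phi$. Put
$\alpha_k=(\alpha(k/L)-\eps)_+$, and let $\cG$ consist of the functions
\[
t\Big(f_0(x)+\sum_{k\in\N^d}\alpha_ke^{|k|/2}\phi_k(e^kx)\Big),
\]
with all $\phi_k$ admissible. The boxes $e^{-k}B$ are disjoint, and
$h(x)=e^{|k|/2}h(e^kx)$. By \eqref{E_f0}, for large $n$, we have
$f_0\ge\alpha_kh$ and $D^2f_0\succeq\alpha_kD^2h$ on $e^{-k}B$. So the
functions in $\cG$ are convex, and bounded by $b=t(1+\eps)f_0$. By
scaling,
\begin{equation}\label{E_gain}
\E\sup_{f\in\cG}\xi_n(f)=t\sum_k\alpha_kG(ne^{-|k|}).
\end{equation}
Note that $ne^{-|k|}\ge n^c$ whenever $\alpha_k>0$.

If $d=2,3$, we choose $\alpha$ with $\max\alpha>\eps$. Using $\pm\phi$ for
a single small $\phi$, we see that $G(m)\ge c$ for $m\ge1$. Lemma
\ref{L_test} gives $\log p_n\le(-ct+Ct^2)L^d+O(L)$, and we take $t$ to be
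a small constant.

If $d=4$, then $G(m)\ge(\nu-o(1))\sigma_m$, by Theorem \ref{T_local}(b),
\eqref{E_nu} and $\int_Bh^2=1$. For $m=ne^{-|k|}$ we have
$\sigma_m=\sqrt L\,s(k/L)$. Take $t=\sqrt L$, reflect $\cG$ to each of the
$16$ vertices, and use all sums of one function from each copy. This
multiplies \eqref{E_gain} by $16$, and the new bound $b$ satisfies
$\|b\|_2^2\le(16+o(1))(1+\eps)^2L^5\int\alpha^2$. By Lemma \ref{L_test},
\[
\limsup_{n\to\infty}\frac{\log p_n}{L^5}
\le-16\nu\int_\Sigma s(\alpha-\eps)_++8(1+\eps)^2\int_\Sigma\alpha^2.
\]
Let $\eps\to0$, and then let $\alpha\to\nu s$ in $L^2(\Sigma)$. By
\eqref{E_cstar}, the right side tends to $-c_*$.
\end{proof}

\section{From walks to excursions}\label{S_lower}

We call a signed point configuration $\eta$ in the interior of $\Omega$ a
{\it Sina\u{\i} walk} if $\eta(f)\ge0$ for all {\it non-negative} convex
$f$. By approximation, it is enough to check smooth $f$.

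We first tilt the intensities so that a Sina\u{\i} walk is not too
unlikely, and then close the walk into an excursion. Such changes of
measure are standard for entropic repulsion \cite{BDZ95}. Combining boxes
by a correlation inequality is also familiar; see, e.g., \cite{CM26}.

\begin{lemma}\label{L_walk}
Fix a small $\eps>0$, let $\lambda$ be large, and put $L=\log\lambda$.
There are intensities $\iota^\pm$ on $\Omega$, and a set $\cW$ within
distance $o(1)$ of $\partial\Omega$, with $\lambda|\cW|\le CL^{d-1}$, such
that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\iota^+\ge\lambda$ everywhere, $\iota^-=0$ on $\cW$, and
$\iota^-\ge(1-o(1))\lambda$ elsewhere.
\item $\int|\iota^\pm-\lambda|\le C\sqrt\lambda\,w(\lambda)$.
\item The quantity $(2\lambda)^{-1}\sum_\pm\|\iota^\pm-\lambda\|_2^2$ is
$O(L^d)$ if $d\le3$, and $O(\lambda^{1-4/d})$ if $d\ge5$. If $d=4$, it is
at most $(c_*+C_0\eps)L^5$, where $C_0$ is absolute.
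\item Independent Poisson processes of up and down points, with
intensities $\iota^+$ and $\iota^-$, form a Sina\u{\i} walk with
probability at least $\exp(-CL^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $f$ ranges over smooth, non-negative, convex functions.

{\it Boxes.} Fix $0\le\chi\in C_c^\infty((e^{-2},1))$ with
$\sum_{k\in\Z}\chi(e^kx)=1$ for $x>0$. For $k\ge1$, let
$\chi_k(x)=\chi(e^kx)$ and $I_k=(e^{-k-2},e^{-k})$, and let $\chi_{-k}$
and $I_{-k}$ be their reflections about $1/2$. On $(0,1)$, put
$\chi_0=1-\sum_{k\ne0}\chi_k$, which is supported in
$I_0=(e^{-2},1-e^{-2})$. Taking products gives a partition of unity
$(\chi_k)_{k\in\Z^d}$ on $(0,1)^d$, subordinate to boxes $B_k$. Up to
diagonal affine maps, only finitely many pairs $(B_k,\chi_k)$ occur.

Put $m_k=\lambda e^{-|k|}$, and let $\cW$ be the union of the $B_k$ with
$|k|>L$. This set is as required. For $|k|\le L$, with probability at
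least $3/4$,
\begin{equation}\label{E_rough}
\xi_\lambda(\chi_kf)\ge-Cw(m_k)e^{-|k|/2}\sup_{B_k}f
\quad\text{for all $f$.}
\end{equation}
Indeed, after rescaling, this follows from \eqref{E_cut} and
\eqref{E_crude} if $d\ne4$ or $m_k$ is bounded. Otherwise, it follows from
Theorem \ref{T_local}(a) with $M=I$.

{\it The drift.} If $d\ne4$, put $A_k=0$, $\rho=0$ and $w_k=Cw(m_k)$. If
$d=4$, consider the matrix field
\[
M_{ij}=\frac\nu4\,h\,x_ix_j(H_0^{-1})_{ij}.
\]
We have $(\det M)^{1/4}=1/4$. Since
$\partial_i\partial_j(x_ix_jh)=(H_0)_{ij}h$, we also have $\ddiv M=\nu h$.

Choose $\alpha\in C_c^\infty(\Sigma)$ such that
$0\le\alpha\le(1+\eps)s$, with equality on the right on the set $\Sigma'$
of points of $\Sigma$ at distance at least $\eps^2$ from
$\partial\Sigma$. For $k\in\N^4$, put
$A_k=\sqrt L\,\alpha(k/L)\chi_kM$, and call $k$ {\it sharp} if
$k/L\in\Sigma'$. Extend both definitions to the other vertices by
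reflection. If some $k_i=0$, put $A_k=0$. Let
\[
\rho=\Big(\ddiv\sum_kA_k\Big)_+.
\]
Near the origin, as a function of $v=(-\log x_i)_i$, the sum
$\sum_k\alpha(k/L)\chi_k$ is $\alpha(v/L)+O(1/L)$, and its first two
derivatives are $O(1/L)$. So
$\rho\le\sqrt L\,h\,(\nu\alpha(v/L)+O(1/L))$ on this part of its support.
It follows that $\rho\le\lambda^{1/2-c}$, that $\int\rho\le C\sqrt L$,
that $\rho=0$ on $\cW$, and, by \eqref{E_cstar}, that
\begin{equation}\label{E_energy}
\frac12\int\rho^2\le\big((1+\eps)^2c_*+o(1)\big)L^5.
\end{equation}
Put $w_k=\eps\sqrt L$ for sharp $k$, and $w_k=Cw(m_k)$ otherwise. Only
$O(\eps^2L^4)$ indices with $|k|\le L$ are not sharp. Hence
$\sum_{|k|\le L}w_k^2\le C\eps^2L^5$, with $C$ absolute. For $d\le3$ this
sum is $O(L^d)$, and for $d\ge5$ it is $O(\lambda^{1-4/d})$.

Now give the up and down points intensities
$\lambda\pm\sqrt{\lambda/2}\,\rho$, and let $\tilde\xi$ be their
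difference, divided by $\sqrt{2\lambda}$. By adding up points and thinning
down points, we can arrange that
$\tilde\xi=\xi_\lambda+\zeta/\sqrt{2\lambda}$, where $\zeta$ is Poisson
with intensity $\sqrt{2\lambda}\,\rho\le\lambda^{1-c}$. Subtracting an
independent copy of $\zeta$, and applying Lemma \ref{L_dudley} on $B_k$,
gives
\[
\E\sup_{f\le1\text{ on }B_k}
\Big|\frac{\zeta(\chi_kf)}{\sqrt{2\lambda}}-\int\chi_k\rho f\Big|
\le CL\lambda^{-c}e^{-|k|/2}.
\]
Therefore, for each $|k|\le L$, with probability at least $1/2$,
\begin{equation}\label{E_box}
\tilde\xi(\chi_kf)\ge\int\chi_k\rho f-\int A_k:D^2f
-w_ke^{-|k|/2}\sup_{B_k}f\quad\text{for all $f$.}
\end{equation}
For sharp $k\in\N^4$, this is Theorem \ref{T_local}(a) for the field
$(1+\eps)M$ on $(e^{-2},1)^4$, at intensity $m_k\ge\lambda^c$. Indeed,
$\sigma_{m_k}=\sqrt L\,s(k/L)$, and the substitution $x\mapsto e^{-k}x$
produces the same factor $e^{-|k|/2}$ in $\xi_\lambda(\chi_kf)$ as in
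$\int\chi_kM:D^2f$. The other sharp $k$ follow by reflection. For the
remaining $k$, we use \eqref{E_rough} and $A_k:D^2f\ge0$.

The events \eqref{E_box} are increasing in the up points and decreasing in
the down points. By the Harris inequality for Poisson processes
\cite[Chapter 20]{LP18}, they all hold with probability at least
$\exp(-CL^d)$. In that case, delete the down points in $\cW$. The terms
$\chi_kf$ with $|k|>L$ then contribute non-negatively. Also,
$\int\sum_kA_k:D^2f\le\int\rho f$, on integrating by parts. So the
resulting configuration satisfies
\begin{equation}\label{E_deficit}
\eta(f)\ge-\sum_{|k|\le L}w_k\sqrt{2m_k}\,\sup_{B_k}f
\quad\text{for all $f$.}
\end{equation}

{\it Extra up points.} Each interval $I_k$ is flanked, inside $(0,1)$, by
two intervals of length $e^{-|k|-3}$. Their products are $2^d$ boxes at
the corners of $B_k$. If we pick one point from each, their convex hull
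contains $B_k$, so the values of $f$ there sum to at least
$\sup_{B_k}f$.

For $|k|\le L$, add to each of these boxes an independent homogeneous
Poisson process of up points, with mean $Cw_k\sqrt{m_k}$. With probability
at least $\exp(-CL^d)$, every one of them has at least $w_k\sqrt{2m_k}$
points. This makes up for \eqref{E_deficit}. Thus (d) holds for the
resulting intensities $\iota^\pm$, and (a) is clear.

The corner boxes have bounded overlap. Hence the added intensity $\iota'$
satisfies
\[
\int\iota'\le C\sum_{|k|\le L}w_k\sqrt{m_k}\le C\sqrt\lambda\,w(\lambda),
\qquad
\|\iota'\|_2^2\le C\lambda\sum_{|k|\le L}w_k^2.
\]
Together with \eqref{E_energy} and the triangle inequality, this gives (b)
and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_main}, lower bounds on $p_n$]
Centre $\Omega$ at the origin. Put $L=\log n$ and $r=2^{-d-4}$. For a
large constant $C_1$, let
\[
T=C_1\sqrt n\,\big(w(n)+L^{d/2}\big)=o(n),
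\qquad\lambda=n-2^{d+7}T.
\]
Take the configuration $\eta$ from Lemma \ref{L_walk}(d), with $N^+$ up
points and $N^-$ down points. By Lemma \ref{L_walk}(b) and the Poisson
tail bound, $|N^\pm-\lambda|\le T$ except with probability
$4\exp(-cT^2/n)$. For large $C_1$, this is less than half of the bound in
Lemma \ref{L_walk}(d).

If $\eta$ is a Sina\u{\i} walk and $|N^\pm-\lambda|\le T$, then
$0\le N^+-N^-\le2T$. Testing against $1/2\pm x_i$ shows that the first
moment $\int x\,d\eta$ lies in $[-T,T]^d$. By the pigeonhole principle,
there are deterministic $n^\pm$ and $b\in[-T,T]^d$ such that, with
probability at least $\exp(-CL^d)$, all of this holds, $N^\pm=n^\pm$, and
the first moment is within $1/8$ of $b$ in each coordinate.

Add $n-1-n^+$ independent up points, split as evenly as possible among the
$2^d$ cubes $\prod_i\pm[1/4,1/2]$, and uniform in each. The smallest
number $q$ of points in a cube is at least $64T$. Also add $n-1-n^-$ down
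points, uniform in $y+[-r/2,r/2]^d$. Their number lies in
$[2^dq,2^{d+1}q)$. We choose $y$ so that the signed first moment of all
the added points has mean $-b$. Then $|y|_\infty\le2T/(2^dq)\le r/2$. The
coordinates of this first moment are independent, and each is symmetric
and unimodal about its mean, with range $O(n)$. So they are all within
$1/8$ of their means with probability at least $n^{-C}$.

Let $\cE$ be the set of configurations that have $n-1$ points of each
sign, and for which every $X_n\in[-r,r]^d$ gives $Y^*\in\Omega$ and a
Sina\u{\i} excursion $\eta^*$. We claim that the configuration just built
is in $\cE$. Its first moment is in $[-1/4,1/4]^d$, so $Y^*\in\Omega$.
Since $\eta^*$ vanishes on affine functions, we need only test convex
$f\ge0$ with $f(0)=0$. Let $F$ be the maximum of $f$ on $[-1/4,1/4]^d$.
The added up points contribute at least $qF$. By convexity, $f\le4rF$ on
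$[-r,r]^d$, so the added down points and $X_n$ take away at most
$2^{d+1}q\cdot4rF=qF/2$. The original walk and $Y^*$ contribute
non-negatively. This proves the claim.

Now replace the number of points added in each cube by a Poisson variable
with that mean. They all equal their means with probability at least
$n^{-C}$. The whole configuration then has a Poisson law $\Q$, and
$\Q(\cE)\ge\exp(-CL^d)$. Write its intensities as $n(1+u^\pm)$. They
differ from $\iota^\pm$ by $O(T)$, uniformly.

Let $\P_n$ be the Poisson law with both intensities $n$. Conditioning on
the numbers of points only increases the probability of $\cE$, so
\eqref{E_star} gives $p_n\ge(2r)^d\P_n(\cE)$. The likelihood ratio
$Z=d\Q/d\P_n$ satisfies
\[
\log\E_nZ^{1+\eps}
=n\sum_\pm\int\big((1+u^\pm)^{1+\eps}-1-(1+\eps)u^\pm\big).
\]
On $\cW$ we have $u^-=-1$, and the integrand is $\eps$. In all other cases
$u^\pm\ge-o(1)$, and the integrand is at most
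$\frac12\eps(1+\eps+o(1))(u^\pm)^2$. By H\"older's inequality,
$\Q(\cE)^{1+\eps}\le\P_n(\cE)^\eps\,\E_nZ^{1+\eps}$. Therefore
\[
-\log p_n\le C_\eps L^d+\frac{1+\eps+o(1)}{2n}
\sum_\pm\big(\|\iota^\pm-\lambda\|_2+CT\big)^2.
\]
Here $T^2/n=O(L^d+w(n)^2)$, which is $o(L^5)$ when $d=4$. The required
bounds now follow from Lemma \ref{L_walk}(c), on letting $\eps\to0$ in the
case $d=4$. This completes the proof of Theorem \ref{T_main}.
\end{proof}

\section{A related application}\label{S_app}

The theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT84} concerns the
empirical process over Lipschitz functions in the plane. Its second order
counterpart concerns semiconvex functions in dimension four. There, our
lemmas give the constant in closed form.

\begin{corollary}\label{C_akt}
Let $X_i,Y_i$ be independent and uniform on $\T^4$. As $n\to\infty$,
\[
\E\sup_\phi\sum_{i=1}^n\big(\phi(Y_i)-\phi(X_i)\big)
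\sim\frac1\pi\sqrt{\frac{n\log n}3},
\]
where $\phi$ ranges over smooth functions on $\T^4$ with
$D^2\phi\succeq-I$.
\end{corollary}

\begin{proof}
We may normalize $\phi(0)=0$, so that $\phi\in4\cF_0$. Making the sample
sizes Poisson changes the supremum by $O(\sqrt n)$ in $L^1$, and the
claimed value is $\sqrt{2n}\,\sigma_n$. The lower bound is Lemma
\ref{L_primal}, with $H=I$ and $\chi=1$.

For the upper bound, apply Lemma \ref{L_dual} with $A=(1+\eps)I/4$. Taking
$G$ constant shows that $\int A^*=A$. Hence, uniformly in $\phi$ and in
probability,
\[
-\xi_n(\phi)/\sigma_n=-\int A^*:D^2\phi+o(1)
\le\int\tr A^*+o(1)=1+\eps+o(1).
\]
The same bound holds for $\xi_n(\phi)$, by symmetry. By the Efron--Stein
inequality, the supremum in the statement has variance $O(n)$, so the
bound also holds for its mean.
\end{proof}

\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother

\end{document}
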